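\documentclass[11pt,british]{article}
\usepackage[a4paper]{geometry}
\usepackage{babel,amsmath,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Identifiability and Estimation of Possibly Non-Invertible Structural Moving Averages with Dependent Shocks:\\ A Classification by Reflection Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Abstract}

Non-Gaussianity identifies non-invertible structural moving averages when the shocks are independent, an assumption that excludes volatility clustering and common volatility. This article determines the exact identified set when only the signs of the shocks are independent and symmetric. Their magnitudes may depend on each other in any weakly mixing way, the filter is two-sided and square-summable, and only second moments are required. The shocks split into groups of four kinds: Gaussian, i.i.d., spherical, and groups governed by a finite Coxeter group. Every observationally equivalent model arises from explicit transformations within these groups. In particular, the non-zero moving average zeros are identified unless some shock is Gaussian and independent of all others. We extend the identification of the zeros to models with arbitrary Gaussian measurement error, and to skewed, mean-independent shocks. For the latter, distinct non-zero excess kurtoses identify all impulse responses. Finally, we give a $\sqrt T$-consistent and asymptotically normal estimator that needs no model for the densities or the volatility.

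\medskip
Keywords: Non-invertibility, structural VARMA models, stochastic volatility, identifiability, reflection groups

JEL classification: C32, C51

\section{Introduction}

When economic agents know more than the econometrician, the moving average that links observables to structural shocks need not be invertible (Hansen and Sargent, 1991; Lippi and Reichlin, 1994). Autocovariances then determine the impulse response function (IRF) only up to an all-pass filter. Gouri\'eroux, Monfort and Renne (2020) and Funovits (2020) remove this indeterminacy in structural vector autoregressive moving average (SVARMA) models by assuming that the shocks are non-Gaussian and independent, both over time and across components. They rely on uniqueness theorems for linear processes (Cheng, 1992; Chan and Ho, 2004; Chan, Ho and Tong, 2006).

Independence is the weak point of this approach. Macroeconomic shocks tend to be large at the same time and for long spells. Montiel Olea, Plagborg-M{\o}ller and Qian (2022) stress that a common volatility factor already violates independence. Thus a main source of the non-Gaussianity in the data is excluded by the theorems that exploit it.

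To see the issue, take $y_t=\eps_t+b\eps_{t-1}$ with $b>1$ and $\eps_t=\sigma_t\xi_t$, where $(\xi_t)$ is Gaussian white noise and $(\sigma_t)$ is a persistent volatility process. The invertible model with coefficient $1/b$ has the same autocorrelations. If volatility is left unrestricted, could some other volatility process make the two models produce the same distribution? The theorems just cited are silent.

We answer this question for every dimension and every square-summable filter. Our assumption is that the sign of any one shock at any one date can be reversed without changing the joint law of all shocks. The results are as follows.
\begin{enumerate}
\item We classify the linear functionals of a stationary process whose sign can be reversed in this way (Theorem~\ref{thm:class}), and obtain the exact identified set (Theorem~\ref{thm:set}). Volatility cannot disguise a mirrored zero: the non-zero zeros are identified unless a shock is Gaussian and independent of all others. The remaining failures of identification form a short list, which includes the exceptional root systems $E_7,E_8,F_4,H_3,H_4$.
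\item Skewed shocks are covered under mean independence and finite fourth moments (Theorem~\ref{thm:skew}).
\item The zeros remain identified under Gaussian measurement error with an arbitrary covariance function (Theorem~\ref{thm:noise}).
\item In parametric models, identification implies the first-order rank condition. This yields a $\sqrt T$-consistent estimator without any condition on the mixing rate (Theorem~\ref{thm:est}).
\end{enumerate}

Two lines of work are closest. In the dynamic case, Velasco (2020) weakens independence to independence up to moments of order three or four. His third-order results need skewness, and his fourth-order results exclude correlated squared shocks. In the static case, much more dependence is allowed. Lewis (2021) identifies the impact matrix of a VAR from autocovariances of squared innovations. Mesters and Zwiernik (2024) prove generic identification from moment tensors that are invariant under sign changes. Ribot, Seigal and Zwiernik (2025) show that distinct fourth cumulants identify a static mixture of pairwise mean-independent sources, and they note that spherical laws and the uniform law on a square are not identified. These three papers take the innovations as given. To our knowledge, the identified set under sign symmetry has not been described before, even in the static case, and neither has identification of a general non-invertible filter under unrestricted volatility.

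Our method is to view a shock as the normal vector of a reflection that preserves the law of the data. Two competing models generate a reflection group, and such groups are rigid. The geometric facts are due to Coxeter (see Humphreys, 1990) and to Eaton and Perlman (1977). Their infinite-dimensional form is known from the study of isometries of Banach spaces (Rosenthal, 1986; Skorik and Zaidenberg, 1997), and we include the short argument that we need. The new part is their combination with stationarity and ergodicity.

Section~\ref{sec:model} introduces the model and its geometry. Section~\ref{sec:ident} contains the identifiability analysis, Section~\ref{sec:est} treats estimation, and Section~\ref{sec:concl} concludes.

The symbol $z$ denotes both a complex variable and the lag operator, $\ii=\sqrt{-1}$, and a prime denotes transposition. A square filter with real coefficients is \emph{all-pass} if it is unitary almost everywhere on the unit circle. It is \emph{monomial} if it is a signed permutation matrix times $\mathrm{diag}(z^{h_1},z^{h_2},\dots)$ with integers $h_i$. Monomial filters change the order, signs and dates of the shocks.

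\section{Model}\label{sec:model}

The $n$-dimensional observed process is
\begin{equation}\label{eq:model}
y_t=k(z)\eps_t=\sum_{j\in\Z}k_j\eps_{t-j},\qquad k_j\in\R^{n\times m}.
\end{equation}

\begin{assumption}\label{a:basic}
We have $\sum_j\|k_j\|^2<\infty$, and $k(z)$ has rank $m$ almost everywhere on the unit circle. The process $(\eps_t)$ is strictly stationary and weakly mixing, with $\E\eps_t=0$, $\E\eps_t\eps_t'=I_m$ and $\E\eps_t\eps_s'=0$ for $t\ne s$.
\end{assumption}

Weak mixing means that $\eps$ and an independent copy are jointly ergodic. It holds for mixing processes and for stationary functions of i.i.d.\ sequences, and it implies that every power of the time shift is ergodic. Model \eqref{eq:model} contains the SVARMA model $k(z)=a(z)^{-1}b(z)B\Sigma$ of Funovits (2020). It also allows non-causality, zeros on the unit circle and long memory.

We index the shocks by pairs $a=(i,t)$ and write $\eps_a=\eps_{it}$.

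\begin{assumption}[Sign symmetry]\label{a:sym}
For every $a$, the law of the whole array $(\eps_b)$ is unchanged when $\eps_a$ is replaced by $-\eps_a$.
\end{assumption}

Equivalently, the signs are fair coin flips, independent of each other and of the array $(|\eps_b|)$. The assumption holds for $\eps_{it}=\sigma_{it}\xi_{it}$ with independent symmetric $\xi_{it}$ whenever $\sigma_t$ is a function of an exogenous process and of past magnitudes $|\eps_{js}|$. This covers common and idiosyncratic stochastic volatility, volatility regimes, and GARCH models with spillovers between squared shocks.

\subsection{Reformulation using Reflections}

Let $H$ be the closed real linear span of the $\eps_a$ in $L^2$, with inner product $\langle x,x'\rangle=\E xx'$. The time shift $S\eps_{it}=\eps_{i,t+1}$ is an orthogonal operator on $H$, and $S^tx\to0$ weakly for every $x\in H$. A \emph{shock basis} is an orthonormal basis $(\eta_{jt})$ of $H$ with $S\eta_{jt}=\eta_{j,t+1}$.

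For a unit vector $\alpha$, let $r_\alpha x=x-2\langle x,\alpha\rangle\alpha$. Given a continuous function $F$ on a real Hilbert space, we call $\alpha$ a \emph{root} of $F$ if $F\circ r_\alpha=F$. (Zeros of polynomials will always be called zeros.) Our main example is the characteristic functional
\[
\varphi(x)=\E e^{\ii x},\qquad x\in H.
\]
Assumption~\ref{a:sym} says precisely that every $\eps_a$ is a root of $\varphi$.

The set $R$ of roots is closed. It is invariant under every orthogonal map $g$ that preserves $F$, because $r_{g\alpha}=gr_\alpha g^{-1}$. Join two roots if they are not orthogonal, and call the connected classes of this graph \emph{components}. Write $H_C$ for the closed span of a component $C$. Different components are orthogonal, and a root that is not orthogonal to $H_C$ belongs to $C$.

\subsubsection{Finite Dimensions}

We use two published results. First, a closed, infinite and irreducible subgroup of $O(d)$ that is topologically generated by reflections equals $O(d)$ (Eaton and Perlman, 1977). Second, the finite irreducible reflection groups are those of types
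\[
A_d,\ B_d,\ D_d,\ E_6,\ E_7,\ E_8,\ F_4,\ H_3,\ H_4,\ I_2(l),
\]
and each has at most two orbits of unit roots (Humphreys, 1990, Chapters 1--3). Here $I_2(l)$ is the symmetry group of a regular $l$-gon. In rank at least nine, only the first three types occur. In orthonormal coordinates $e_a$, their unit roots are
\begin{equation}\label{eq:ABD}
A:\ \frac{e_a-e_b}{\sqrt2},\qquad D:\ \frac{\pm e_a\pm e_b}{\sqrt2},\qquad B:\ \frac{\pm e_a\pm e_b}{\sqrt2}\ \text{ and }\pm e_a\qquad(a\neq b).
\end{equation}
In these ranks the coordinates are unique up to a signed permutation, with all signs equal in type $A$. We write $A_\infty,B_\infty,D_\infty$ for the sets \eqref{eq:ABD} with a countably infinite index set.

\begin{lem}\label{lem:fin}
Let $V$ be spanned by a finite connected set of roots. Then $R\cap V$ is either the unit sphere of $V$ or the set of unit roots of a finite irreducible reflection group. In both cases it consists of at most two orbits under its own reflections.
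\end{lem}

\begin{proof}
The set $R\cap V$ is connected, since each of its elements is non-orthogonal to one of the spanning roots. Let $W$ be the group generated by its reflections. A subspace that is invariant under $r_\alpha$ either contains $\alpha$ or is orthogonal to it. By connectedness, $W$ therefore acts irreducibly on $V$. The closure of $W$ preserves $F$ and fixes $V^\perp$ pointwise. If $W$ is infinite, its closure is $O(V)$, so every unit vector of $V$ is a root. If $W$ is finite, $R\cap V$ is the set of unit normals of the reflections in $W$.
\end{proof}

\subsubsection{Components and the Time Shift}

From now on, $F$ is continuous on $H$ and $F\circ S=F$. Then $S$ permutes the components.

\begin{prop}\label{prop:geo}
Every component $C$ is of one of the following types.
\begin{itemize}
\item[(a)] The components $S^tC$, $t\in\Z$, are distinct and $\dim H_C\le m$. The set $C$ is the unit sphere of $H_C$ or the root system of a finite irreducible reflection group.
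\item[(b)] $S^pC=C$ for some $p\geq1$, $\dim H_C=\infty$, and $C$ is the unit sphere of $H_C$.
\item[(c)] $S^pC=C$ for some $p\ge1$, and $C$ is $A_\infty$, $B_\infty$ or $D_\infty$ in an orthonormal basis $(e_a)$ of $H_C$. This basis is unique up to a signed permutation, with all signs equal in type $A_\infty$.
\end{itemize}
\end{prop}

\begin{proof}
Suppose the $S^tC$ are distinct, and let $v_1,\dots,v_d\in H_C$ be orthonormal. Then all the $S^tv_l$ are orthonormal, and Bessel's inequality gives
\begin{equation}\label{eq:bessel}
d=\sum_{l}\sum_{i,t}\langle v_l,\eps_{it}\rangle^2=\sum_{i}\sum_{l,t}\langle S^{-t}v_l,\eps_{i0}\rangle^2\le m .
\end{equation}
Lemma~\ref{lem:fin} now gives (a).

Otherwise $S^pC=C$ for some $p\geq 1$, and $\dim H_C=\infty$ because $S^{pt}\to0$ weakly. Choose increasing finite connected subsets of $C$ whose union is dense in $C$. Let $V_N$ be their spans, with $\dim V_1\ge9$, and put $R_N=R\cap V_N$. If some $R_N$ is infinite, all later ones are spheres. Since $R$ is closed, we obtain (b).

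Suppose instead that every $R_N$ is finite, and hence of type $A$, $B$ or $D$. The inner products in $\bigcup_NR_N$ take finitely many values. This union is therefore closed, and so equals $C$.

It remains to choose consistent coordinates. Write $R_{N+1}$ as in \eqref{eq:ABD}, and let $J$ be the set of coordinates used by $R_N$. Since $R_N$ is connected, its roots with two non-zero coordinates form a connected graph on $J$. After sign changes along a spanning tree, which are not needed in type $A$, we get
\[
\Big\{x\in\R^J:\sum_a x_a=0\Big\}\subseteq V_N\subseteq\R^J .
\]
So $R_N$ is the system \eqref{eq:ABD} on $J$, either of type $A$ or of the same type as $R_{N+1}$. The type thus changes at most once along the sequence, and we may discard initial terms to make it constant. Any admissible change of the coordinates in $J$ extends to all coordinates. Hence the coordinates of $R_{N+1}$ can be chosen to extend those already chosen for $R_N$.

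This defines an isometry from $\bigcup_NV_N$ into $\ell^2$ that maps $C$ onto $A_\infty$, $B_\infty$ or $D_\infty$. Its range is dense, because the finitely supported sequences with sum zero are dense in $\ell^2$. This gives the basis $(e_a)$. For uniqueness, note that the vectors $\pm e_a/\sqrt2$ are the non-zero weak limits of sequences of distinct roots in $C$, and that $(e_a+e_b)/\sqrt2\notin A_\infty$.
\end{proof}

\subsubsection{Shock Bases Consisting of Roots}

A \emph{pairing filter} $P(z)$ acts on series $e_1,\dots,e_d$ as follows. Choose disjoint pairs $(j,l)$ with $j\neq l$, and an integer $h$ for each pair. Replace the two series of each pair by
\[
(e_{jt}+e_{l,t-h})/\sqrt2\qquad\text{and}\qquad(e_{jt}-e_{l,t-h})/\sqrt2 ,
\]
and leave the other series unchanged. The identity is the trivial pairing filter.

Suppose that $\eps$ consists of roots of $F$. For an orbit $\mathcal O=\{S^tC:t\in\Z\}$ of components, let $H_{\mathcal O}$ be its closed span. Each series $(\eps_{it})_t$ lies in exactly one $H_{\mathcal O}$. We call the set of series in $H_{\mathcal O}$ a \emph{group}.

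\begin{lem}\label{lem:bases}
Let $\eps$ and $\eta$ be shock bases consisting of roots of $F$, and fix an orbit $\mathcal O=\{S^tC\}$. The series of $\eta$ that lie in $H_{\mathcal O}$ form a basis of it, and the following hold.
\begin{itemize}
\item[(i)] In type (a), these series are the time shifts of an orthonormal basis of $H_C$ consisting of roots.
\item[(ii)] In type (c), $C$ is not $A_\infty$. The vectors $e_a$ of the components in $\mathcal O$ can be signed and labelled as $e_{jt}=S^te_{j0}$, $j=1,\dots,d$. Up to a monomial filter, the series of $\eta$ in $H_{\mathcal O}$ are $P(z)e_t$ for a pairing filter $P$.
\item[(iii)] If the group has at least two members and $C$ is not of type $I_2(4l+2)$, then it has members $i\ne j$ with $F(s\eps_{i0})=F(s\eps_{j0})$ for all $s\in\R$.
\end{itemize}
\end{lem}

\begin{proof}
Each root lies in one component and is orthogonal to the others. So a basis of roots restricts to a basis of every $H_C$. This gives the first claim and (i).

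For (ii), suppose the basis contains $\pm(e_a+se_b)/\sqrt2$ with $s=\pm1$. The only roots that are orthogonal to it and involve $e_a$ or $e_b$ are $\pm(e_a-se_b)/\sqrt2$. By completeness, one of these belongs to the basis, which is impossible in $A_\infty$. Up to signs, the basis is therefore described by a set of disjoint pairs $\{a,b\}$.

By Proposition~\ref{prop:geo}(c), $S$ permutes the $e_a$ up to sign. It has no finite orbit, since $S^t\to0$ weakly, and it has at most $m$ orbits, by \eqref{eq:bessel}. This gives the labelling. The set of pairs is shift-invariant. It cannot pair $e_{jt}$ with $e_{j,t+h}$, because it would then also pair $e_{jt}$ with $e_{j,t-h}$. Hence it defines a pairing filter.

For (iii), redate the members so that each $\eps_{i0}$ lies in $C$. It suffices to map one member to another, up to sign and date, by reflections in roots. This is clear if $C$ is a sphere. If $C$ is finite of rank at least three, two members share one of the at most two orbits. In rank two, the reflection group contains $-I$ and so is $I_2(2l)$, which contains a quarter turn when $l$ is even. In type (c) with a non-trivial pairing, the two members of a pair share an orbit, because changing the signs of two coordinates is a product of two reflections in $D_\infty$. With the trivial pairing the members are coordinates, and a transposition suffices.
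\end{proof}

\section{Identifiability Analysis}\label{sec:ident}

A \emph{structure} consists of a transfer function $k$ and a law for $\eps$. Two structures are observationally equivalent if they imply the same law for $(y_t)$. The \emph{identified set} is the set of transfer functions of all structures that satisfy the maintained assumptions and are equivalent to the true one.

\subsection{Non-Identifiability from Second Moments}

The space $H$ is also the closed span of the $y_{it}$. Indeed, if $x\in H$ is orthogonal to all $y_{it}$, the Fourier transform of its coefficients is annihilated by $k(z)$ almost everywhere, so it vanishes by the rank condition. The same holds for any equivalent structure $(\tilde k,\tilde\eps)$ that satisfies Assumption~\ref{a:basic}. Its shocks are therefore linear functionals of its observables. Applying the same functionals to $y$, we obtain a shock basis $\eta$ of $H$ with the law of $\tilde\eps$ and with $y_t=\tilde k(z)\eta_t$.

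Conversely, every shock basis $\eta$ satisfies $\eps_t=U(z)\eta_t$ for an $m\times m$ all-pass filter $U$. It gives an equivalent structure with $\tilde k=kU$, and it inherits weak mixing from $\eps$. Thus Assumption~\ref{a:basic} leaves $U$ unrestricted. \emph{Under Assumption~\ref{a:sym}, the identified set corresponds exactly to the shock bases that consist of roots of $\varphi$.}

\subsection{Identifiability using Sign Symmetry}

We first classify the roots of $\varphi$. This step does not use Assumption~\ref{a:sym}.

\begin{thm}\label{thm:class}
Let Assumption~\ref{a:basic} hold, and let $C$ be a component of the roots of $\varphi$. Either $C$ is of type (a) in Proposition~\ref{prop:geo}, or $SC=C$, the space $H_C$ is independent of $H\ominus H_C$, and one of the following holds.
\begin{itemize}
\item[(b)] $H_C$ is a Gaussian space and $C$ is its unit sphere. There is at most one such component.
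\item[(c)] $H_C$ has an orthonormal basis $e_{jt}=S^te_{j0}$, $j=1,\dots,d$, of i.i.d.\ non-Gaussian variables. We have $C=B_\infty$ if their law is symmetric and $C=A_\infty$ otherwise.
\end{itemize}
\end{thm}

\begin{proof}
Let $S^pC=C$ and $q=2p$. In type (b), let $E$ be the unit sphere of $H_C$. In type (c), let $E=\{e_a\}$. In the latter case we may assume that $S^q$ permutes $E$: this is automatic for $A_\infty$, and otherwise we change signs along the orbits, which are infinite. In both cases any two elements of $E$ are exchanged by the reflection in a root, so they have the same law.

\emph{Step 1: every $e\in E$ is independent of $H\ominus\R e$.} We claim that
\begin{equation}\label{eq:far}
\varphi(se+x)=\lim_{t\to\infty}\varphi(sS^{qt}e+x),\qquad s\in\R,
\end{equation}
for all $x$ in a dense subset of $H\ominus\R e$. In type (c), take $x$ to involve only finitely many $e_a$. For large $t$, the transposition of $e$ and $S^{qt}e$ fixes $x$, which proves \eqref{eq:far}. In type (b), let $e^{(t)}$ be the normalised projection of $S^{qt}e$ on $H_C\cap x^\perp$. Since $S^{qt}e\to0$ weakly, $\|e^{(t)}-S^{qt}e\|\to0$. The reflection that exchanges $e$ and $e^{(t)}$ fixes $x$ and preserves $\varphi$. As $\varphi$ is Lipschitz, \eqref{eq:far} follows.

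Now average \eqref{eq:far} over $t$. By ergodicity of the $q$-th power of the shift, the averages of $\exp(\ii sS^{qt}e)$ converge in $L^1$ to $\varphi(se)$. Hence $\varphi(se+x)=\varphi(se)\varphi(x)$, and this extends to all $x\perp e$ by continuity.

It follows that an orthonormal basis of $H_C$ taken from $E$ is i.i.d.\ and independent of $H\ominus H_C$. In type (b), $e$ has the law of $N^{-1/2}(e_1+\dots+e_N)$ for every $N$, so it is Gaussian. In type (c) it is not Gaussian, since otherwise every unit vector of $H_C$ would be a root.

\emph{Step 2: $SC=C$.} Suppose that $e$ and $e^*$ are orthogonal unit vectors with the same law, each independent of its orthogonal complement. Exchanging them preserves $\varphi$, so $(e-e^*)/\sqrt2$ is a root. If $SC\ne C$, take $e\in E$ and $e^*=Se$. The resulting root is orthogonal neither to $H_C$ nor to $H_{SC}$, a contradiction. The same argument excludes two Gaussian components.

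\emph{Step 3: labelling in type (c).} If $(e_a+e_b)/\sqrt2$ is a root, then $e_a$ has the law of $-e_b$, so the common law is symmetric. If it is symmetric, each $e_a$ is a root. Hence $C$ is $B_\infty$ in the symmetric case and $A_\infty$ otherwise. In the asymmetric case $S$ cannot reverse the sign of an $e_a$, because it preserves laws. In the symmetric case we change signs along the orbits. So $S$ permutes the $e_a$, with infinite orbits, of which there are at most $m$ by \eqref{eq:bessel}.
\end{proof}

We can now state the main result.

\begin{thm}[The identified set]\label{thm:set}
Let Assumptions~\ref{a:basic} and~\ref{a:sym} hold. After renumbering and redating, the shocks split into groups $1,\dots,g$ such that the identified set consists exactly of the transfer functions
\begin{equation}\label{eq:set}
\tilde k(z)=k(z)\,\mathrm{diag}\big(U_1(z),\dots,U_g(z)\big)\,\Delta(z),\qquad \Delta\text{ monomial}.
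\end{equation}
A group of size $d$, and the range of its block $U$, is of one of four kinds.
\begin{itemize}
\item \textbf{Gaussian.} The group is Gaussian white noise, independent of the other shocks. The block $U$ is any all-pass filter. There is at most one such group.
\item \textbf{I.i.d.} The group is independent of the other shocks and equals $P_0(z)e_t$, where $P_0$ is a pairing filter and the $e_{jt}$ are i.i.d., symmetric and non-Gaussian. The block is $U=P_0P^{-1}$ for any pairing filter $P$.
\item \textbf{Spherical.} Here $d\ge2$, and rotating the group at any single date preserves the law of $\eps$. The block $U$ is any constant orthogonal matrix.
\item \textbf{Coxeter.} The block $U$ is any of the finitely many orthogonal matrices whose columns lie in a fixed root system, of type
\[
A_1,\ B_d,\ D_{2l},\ E_7,\ E_8,\ F_4,\ H_3,\ H_4\ \text{ or }\ I_2(2l).
\]
\end{itemize}
\end{thm}

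\begin{proof}
Use the groups of Lemma~\ref{lem:bases} for $F=\varphi$. A shock basis of roots is obtained by making a separate choice in each $H_{\mathcal O}$ and then choosing order, signs and dates.

In type (a), Lemma~\ref{lem:bases}(i) shows that the choices are the orthonormal bases of $H_C$ that consist of roots. This gives the spherical and Coxeter groups. In the Coxeter case, the product of the reflections in the $d$ shocks is $-I$ on $H_C$. The types listed are the finite irreducible reflection groups that contain $-I$ (Humphreys, 1990, Section 3.19).

In type (b), Theorem~\ref{thm:class} shows that $H_{\mathcal O}$ is the Gaussian space. Every unit vector in it is a root, so every all-pass filter is admissible.

In type (c), Lemma~\ref{lem:bases}(ii) and Theorem~\ref{thm:class} show that $\mathcal O$ is a single component $B_\infty$. Its shock bases of roots are exactly the $P(z)e_t$, up to monomial filters. If the true shocks are $P_0(z)e_t$ and $\eta_t=P(z)e_t$, then $U=P_0P^{-1}$.
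\end{proof}

\begin{cor}\label{cor:main}
Let Assumptions~\ref{a:basic} and~\ref{a:sym} hold.
\begin{itemize}
\item[(i)] The following are equivalent:
\begin{itemize}
\item no series $(\eps_{it})_t$ is Gaussian and independent of the other series;
\item every element of the identified set is $kU$ for a Laurent polynomial matrix $U$ with determinant $\pm z^h$.
\end{itemize}
In that case, if $k$ is rational, its zeros and poles in $\mathbb C\setminus\{0\}$ are identified together with their partial multiplicities.
\item[(ii)] The transfer function is identified up to a monomial filter if and only if all groups have size one and there is no Gaussian group. For $m=1$, this holds if and only if $\eps$ is not a Gaussian process.
\item[(iii)] If the marginal laws of the $m$ shocks are pairwise different, every group is a single shock or a pair of type $I_2(4l+2)$.
\end{itemize}
\end{cor}

\begin{proof}
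(i) Without a Gaussian group, every factor in \eqref{eq:set} to the right of $k$ is a Laurent polynomial with determinant $\pm z^h$. Such a factor is analytic and invertible on $\mathbb C\setminus\{0\}$. Conversely, an independent Gaussian series may be passed through any scalar all-pass filter.

(ii) Sufficiency is immediate. For necessity, we need a non-monomial block in every Gaussian group and every group of size at least two. This is clear except in the Coxeter case. There, take a root $\alpha$ that is not a coordinate vector up to sign. If $r_\alpha$ is not a signed permutation, use $U=r_\alpha$. Otherwise $\alpha$ has the form $(\pm\eps_a\pm\eps_b)/\sqrt2$. Then both $(\eps_a\pm\eps_b)/\sqrt2$ are roots, and they can replace $\eps_a$ and $\eps_b$.

(iii) This is Lemma~\ref{lem:bases}(iii).
\end{proof}

Part (ii) settles the example of the introduction: the two MA(1) models can be told apart unless $\eps$ is itself a Gaussian process. The next examples show that the list in Theorem~\ref{thm:set} cannot be shortened and that zeros at the origin are a true exception.

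\begin{example}[Every Coxeter type occurs]
Let $W$ be a group in the list with $d\ge2$, in coordinates in which the coordinate vectors are roots. Take a point $v$ that lies on no reflecting hyperplane, and a basis $v_1,\dots,v_d$ of vectors close to $v$ with distinct lengths. Let the vectors $\eps_t$ be i.i.d.\ and uniform on $\bigcup_jWv_j$. By irreducibility, we can rescale them to have identity covariance.

An orthogonal map that preserves this law sends $v_j$ to $w_jv_j$ with $w_j\in W$. Since the $v_j$ are close to $v$, the $w_j$ coincide, so the map lies in $W$. Thus the roots in the span of $\eps_0$ are exactly those of $W$.

Their component is not Gaussian. It is not of type (c) either: otherwise one of these roots would have the form $(e_a\pm e_b)/\sqrt2$ with i.i.d., symmetric, finitely supported $e_a,e_b$. It would vanish with positive probability, whereas $\eps_0$ avoids all reflecting hyperplanes. So the component is of type (a). Its dimension is at most $d$, so it is the root system of $W$.
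\end{example}

\begin{example}[Informational delays]\label{ex:delay}
Let $y_t=\eps_t=(\sigma_t\xi_{1t},\,\sigma_{t-1}\xi_{2t})'$, where $\xi$ is Gaussian white noise and $\sigma$ is exogenous. Rotating $(\eps_{1t},\eps_{2,t+1})$ preserves the law. Hence $k=I_2$ is equivalent to $\mathrm{diag}(1,z)Q$ for every orthogonal $Q$. For generic $Q$, both alternative shocks have an effect on impact, but the determinant is $\pm z$. The alternative model is therefore non-invertible.
\end{example}

\subsection{Identifiability with Skewed Shocks}

Sign symmetry excludes skewness. We now replace it by a condition that holds for $\eps_{it}=\sigma_{it}\xi_{it}$ with exogenous volatility and independent, centred, possibly skewed $\xi_{it}$.

\begin{assumption}[Mean independence]\label{a:mi}
For every $a$, we have $\E\eps_a^4<\infty$ and $\E(\eps_a\mid\eps_b,\ b\ne a)=0$.
\end{assumption}

Put $\kappa_i=\E\eps_{it}^4-3$.

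\begin{thm}\label{thm:skew}
Let $(k,\eps)$ and $(\tilde k,\tilde\eps)$ be equivalent structures that satisfy Assumptions~\ref{a:basic} and~\ref{a:mi}. Suppose that for each $i$, either $\kappa_i\ne0$ or $\eps_{i0}^2$ is correlated with $\eps_b^2$ for some $b\ne(i,0)$. Then $\tilde k=kU$, where $U$ is a Laurent polynomial matrix with determinant $\pm z^h$. If in addition $\kappa_1,\dots,\kappa_m$ are pairwise different, then $U$ is monomial.
\end{thm}

\begin{proof}
A fourth moment vanishes when some index occurs in it exactly once. So, for a finite sum $x=\sum_a u_a\eps_a$,
\begin{equation}\label{eq:four}
\E x^4=\sum_au_a^4\,\E\eps_a^4+3\sum_{a\ne b}u_a^2u_b^2\,\E\eps_a^2\eps_b^2 .
\end{equation}
The $L^4$ and $L^2$ norms are therefore equivalent on $H$, and $F(x)=\E x^4$ is continuous and shift-invariant. By \eqref{eq:four}, the shock bases of both structures consist of roots of $F$. An orthogonal map that preserves $F$ also preserves all mixed fourth moments, by polarisation.

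Suppose a component $C$ is of type (b). It contains some $\eps_a$ and all the $S^{pt}\eps_a$. Fix $b\ne a$. For large $t$, the transposition of $\eps_a$ and $S^{pt}\eps_a$ fixes $\eps_b$, so $\E\eps_a^2\eps_b^2=\E(S^{pt}\eps_a)^2\eps_b^2$. Averaging over $t$ gives $\E\eps_a^2\eps_b^2=1$. Moreover, $F$ is constant on $C$. Applying \eqref{eq:four} to $(\eps_a+\eps_b)/\sqrt2$ with $\eps_b=S^p\eps_a$ then gives $\E\eps_a^4=3\E\eps_a^2\eps_b^2=3$. This contradicts the hypothesis.

Only types (a) and (c) remain. By Lemma~\ref{lem:bases}(i) and (ii), $U$ is a product of monomial filters, constant orthogonal matrices, and pairing filters and their inverses. This proves the first claim.

Now let the $\kappa_i$ be pairwise different. By Lemma~\ref{lem:bases}(iii), a group with more than one member is a pair $\eps_a,\eps_b$ of type $I_2(l)$ with $l\ge6$. By \eqref{eq:four},
\[
F(\eps_a\cos\vartheta+\eps_b\sin\vartheta)=c_0+c_2\cos2\vartheta+c_4\cos4\vartheta,\qquad 2c_2=\E\eps_a^4-\E\eps_b^4 .
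\]
Invariance under rotation by $2\pi/l$ forces $c_2=0$, a contradiction. So all groups have size one, and $U$ is monomial.
\end{proof}

\subsection{Identifiability with Measurement Error}

So far, the shocks could be recovered from the entire path of $y$. We now consider
\begin{equation}\label{eq:noise}
y_t=k(z)\eps_t+\zeta_t ,
\end{equation}
where $(\zeta_t)$ is any centred Gaussian process that is independent of $\eps$. It may contain measurement errors and any number of further Gaussian shocks.

\begin{assumption}\label{a:noise}
The $m$ singular values of $k(z)$ are bounded and bounded away from zero on the unit circle. No non-zero element of $H$ is Gaussian.
\end{assumption}

By \eqref{eq:four}, the second condition holds, for example, if all $\kappa_i$ are positive and finite and the squared shocks are non-negatively correlated.

\begin{thm}\label{thm:noise}
Let $(k,\eps,\zeta)$ and $(\tilde k,\tilde\eps,\tilde\zeta)$ satisfy Assumptions~\ref{a:basic}, \ref{a:sym} and~\ref{a:noise}, and let them give the same law in \eqref{eq:noise}. Then there are constant diagonal matrices $D,\tilde D\ge I$ such that
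\[
k(z)(\eps_t+\nu_t)\quad\text{and}\quad\tilde k(z)(\tilde\eps_t+\tilde\nu_t)\quad\text{have the same law as processes,}
\]
where $\nu$ and $\tilde\nu$ are Gaussian white noises, independent of the shocks, with covariances $D-I$ and $\tilde D-I$.

Consequently $\tilde k\tilde D^{1/2}$ lies in the set \eqref{eq:set} for the structure $(kD^{1/2},D^{-1/2}(\eps+\nu))$, which has no Gaussian group. In particular, the non-zero zeros and poles of a rational $k$ are identified. For $m=1$, $k$ is identified up to scale, sign and date.
\end{thm}

\begin{proof}
\emph{Step 1: removing the Gaussian part.} For square-summable $u=(u_a)$, define
\[
\chi(u)=e^{\|u\|^2/2}\,\E\exp\Big(\ii\sum_au_a\eps_a\Big),
\]
and define $\tilde\chi$ likewise. These functions are continuous and shift-invariant. By Assumption~\ref{a:noise},
\begin{equation}\label{eq:nong}
\chi(su)=1\ \text{ for all }s\in\R\quad\Longrightarrow\quad u=0 ,
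\end{equation}
and the same holds for $\tilde\chi$.

For a finitely supported sequence $v=(v_t)$ in $\R^n$, let $Kv$ be the coefficients of $\sum_tv_t'k(z)\eps_t$ in the basis $\eps$. By Assumption~\ref{a:noise}, $K$ extends to a bounded surjection between the $\ell^2$ spaces. With $x=\sum_tv_t'y_t$, we have $e^{\E x^2/2}\,\E e^{\ii x}=\chi(Kv)$, because the contribution of $\zeta$ cancels. Hence $\chi\circ K=\tilde\chi\circ\tilde K$. By \eqref{eq:nong}, $K$ and $\tilde K$ have the same kernel. So $\tilde K=MK$ for a bounded invertible $M$ that commutes with the shift, and $\chi=\tilde\chi\circ M$.

Put $N=M^{-1}$, and let $\delta_a$ denote the coordinate vectors. By sign symmetry, $\chi$ is preserved by the involutions
\begin{equation}\label{eq:obl}
u\mapsto u-2u_a\delta_a\qquad\text{and}\qquad u\mapsto u-2(Mu)_b\,N\delta_b .
\end{equation}

\emph{Step 2: an invariant inner product.} Take a finite set $\Gamma$ of indices $a$ of the first structure and $b$ of the second. Let $V$ be spanned by the corresponding $\delta_a$ and $N\delta_b$. The corresponding maps \eqref{eq:obl} leave $V$ invariant.

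The group of invertible linear maps of $V$ that preserve $\chi|_V$ is closed. It is also bounded. Otherwise it would map some $u_j\to0$ to unit vectors $v_j\to v$, and then $\chi(sv)=\lim\chi(su_j)=1$ for all $s$, contrary to \eqref{eq:nong}. The group is thus compact and preserves an inner product $(\cdot,\cdot)$ on $V$.

For this inner product, the maps \eqref{eq:obl} are orthogonal reflections. So $(u,\delta_a)=d_au_a$ and $(u,N\delta_b)=\tilde d_b(Mu)_b$, where $d_a=(\delta_a,\delta_a)$ and $\tilde d_b=(N\delta_b,N\delta_b)$ are positive. Computing $(N\delta_b,\delta_a)$ in both ways gives
\begin{equation}\label{eq:bal}
d_aN_{ab}=\tilde d_bM_{ba}.
\end{equation}

\emph{Step 3: a shift-invariant solution.} By \eqref{eq:bal}, $N_{ab}\neq0$ if and only if $M_{ba}\ne0$. Join $a$ and $b$ in that case. On a finite connected set $\Gamma$, the positive solution of \eqref{eq:bal} is unique up to a common factor. By exhaustion, each connected class of this graph therefore carries a positive solution, unique up to a factor. If the time shifts of a class are all distinct, we transport its solution to them.

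Otherwise, let $p\geq1$ be the smallest shift that maps the class to itself. By uniqueness, this shift multiplies the solution by some $\lambda>0$. The class contains an index $a$ of the first structure, since $N\delta_b\neq0$ for every $b$. Choose a finite connected $\Gamma$ that contains $a$ and its shifts $a+p$ and $a+2p$. Apply Lemma~\ref{lem:fin} to $\chi|_V$ with the inner product of Step 2. Two of the three roots $\delta_{a+jp}/\sqrt{\lambda^jd_a}$, $j=0,1,2$, lie in one orbit. By shift invariance,
\[
\chi(s\delta_a)=\chi(\lambda^{j/2}s\delta_a)\quad\text{for all }s,\text{ with }j=1\text{ or }j=2 .
\]
If $\lambda\ne1$, iteration gives $\chi(s\delta_a)=\chi(0)=1$, contrary to \eqref{eq:nong}. So $\lambda=1$, and the solution can again be transported to the shifted classes.

\emph{Step 4: conclusion.} We have found a solution of \eqref{eq:bal} that does not depend on the date. It defines diagonal matrices $D$ and $\tilde D$, which we rescale by a common factor so that $D,\tilde D\geq I$. Equation \eqref{eq:bal} reads $DN=M'\tilde D$, that is, $D=M'\tilde DM$.

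The characteristic functionals of $\eps+\nu$ and $\tilde\eps+\tilde\nu$ are $\chi(u)e^{-u'Du/2}$ and $\tilde\chi(\tilde u)e^{-\tilde u'\tilde D\tilde u/2}$. They agree at $u=Kv$ and $\tilde u=MKv$, which proves the equality in law. After standardisation, both processes satisfy Assumptions~\ref{a:basic} and~\ref{a:sym}. By \eqref{eq:nong}, none of their components is Gaussian. Theorem~\ref{thm:set} and Corollary~\ref{cor:main} give the remaining claims.
\end{proof}

\subsection{Further Remarks}

\begin{rem}
Theorem~\ref{thm:class} does not require a full basis of sign-symmetric shocks. Suppose that only one shock $\alpha\in H$ is symmetric given its orthogonal complement. Then $\alpha$ is an isolated point among all such candidates, unless it lies in a Gaussian or spherical component. The other shocks need only satisfy Assumption~\ref{a:basic}.
\end{rem}

\begin{rem}
The independent case is contained in Theorem~\ref{thm:set}, whatever the skewness. Let $y^*$ be an independent copy of $y$. If the $\eps_a$ are independent and non-Gaussian, the shocks of $(y-y^*)/\sqrt2$ are independent, symmetric and, by Cram\'er's theorem, non-Gaussian. All groups are then of the i.i.d.\ kind. A non-trivial pairing would destroy independence, by the Kac--Bernstein theorem. We recover uniqueness up to a monomial filter.
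\end{rem}

\begin{rem}
Weak mixing cannot be replaced by ergodicity. Let $\eps_t=\sigma_t\xi_t$, where $\xi$ is Gaussian white noise and $\sigma_t$ alternates between two values with a random phase. This process is ergodic and non-Gaussian, but $U(z^2)$ preserves its law for every all-pass $U$.
\end{rem}

\section{Estimation}\label{sec:est}

We estimate a parametric transfer function by making the residuals as sign-symmetric as possible. Velasco (2022) uses characteristic functions of residuals in a similar way to impose serial independence.

\subsection{Parameter Space and Objective Function}

Let $m=n$ and $y_t=k_{\theta_0}(z)\Sigma_0\eps_t$, where $\Sigma_0$ is an unknown positive diagonal matrix. Write $\pi_\theta(z)=k_\theta(z)^{-1}=\sum_j\pi_j(\theta)z^j$, and define the residuals $e_t(\theta)=\pi_\theta(z)y_t$.

\begin{assumption}\label{a:est}
The set $\Theta\subset\R^r$ is compact, and $\theta_0$ is an interior point.
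\begin{enumerate}
\item The $\pi_j$ are continuous, $\sum_j(1+|j|)\sup_\Theta\|\pi_j\|<\infty$, and $\pi_\theta(z)$ is non-singular for $|z|=1$ and $\theta\in\Theta$.
\item On a closed ball around $\theta_0$, the $\pi_j$ are continuously differentiable and $\sum_j\sup\|\partial_\theta\pi_j\|<\infty$.
\item If $(\partial_v\pi_{\theta_0})(z)\,k_{\theta_0}(z)$ is a constant diagonal matrix for a direction $v\in\R^r$, then $v=0$.
\end{enumerate}
\end{assumption}

The last condition does not involve the law of the shocks. It says that the parametrisation is locally non-redundant and leaves the scales to $\Sigma_0$. The first two conditions hold on compact subsets of the Wiener--Hopf parameter spaces of Funovits (2020), where the coefficients decay geometrically. The set $\Theta$ may be a disjoint union of such subsets for different partial indices, so that the number of zeros inside the unit circle is estimated as well.

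Enumerate all pairs $(a_l,u_l)$, where $a_l$ is an index with date zero and $u_l$ is a finitely supported array of rational numbers. Let $u_l^-$ be $u_l$ with the sign of entry $a_l$ reversed, and let the support of $u_l$ lie within the dates $[-L_l,L_l]$. Choose weights $\lambda_l>0$ with
\[
\sum_l\lambda_l(1+L_l)(1+\|u_l\|_1)<\infty .
\]
With $\psi(s)=\cos s+\sin s$, define
\[
g_{lt}(\theta)=\lambda_l\Big\{\psi\Big(\sum_su_{l,s}'e_{t+s}(\theta)\Big)-\psi\Big(\sum_s(u^-_{l,s})'e_{t+s}(\theta)\Big)\Big\},
\]
and put $\gamma(\theta)=(\E g_{l0}(\theta))_l\in\ell^2$.

Fix any sequence $l_T\to\infty$. Let $\hat g_T(\theta)$ collect the averages $T^{-1}\sum_{t=1}^Tg_{lt}(\theta)$ for $l\le l_T$, computed with $y_s=0$ for $s\notin\{1,\dots,T\}$. The estimator $\hat\theta_T$ minimises $\|\hat g_T(\theta)\|$ over $\Theta$.

By stationarity and uniqueness of characteristic functions, $\gamma(\theta)=0$ if and only if $e(\theta)$ is sign-symmetric. A sign-symmetric process is uncorrelated across indices. Hence $\Theta_0=\{\theta:\gamma(\theta)=0\}$ is the set of $\theta$ for which $k_\theta$ lies in the identified set of Theorem~\ref{thm:set}, up to the scale of its columns. In particular, $\Theta_0=\{\theta_0\}$ whenever the condition of Corollary~\ref{cor:main}(ii) holds and the parametrisation is one-to-one modulo the order, signs, dates and scales of the shocks.

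\subsection{Consistency and Asymptotic Normality}

Let $J:\R^r\to\ell^2$ be the derivative of $\gamma$ at $\theta_0$, and let $\Omega_{ll'}=\sum_t\E\, g_{l0}(\theta_0)g_{l't}(\theta_0)$.

\begin{thm}\label{thm:est}
Under Assumptions~\ref{a:basic}, \ref{a:sym} and~\ref{a:est}, the distance from $\hat\theta_T$ to $\Theta_0$ tends to zero in probability. If there is no Gaussian or spherical group, then $J$ is injective. If moreover $\Theta_0=\{\theta_0\}$, then
\[
\sqrt T(\hat\theta_T-\theta_0)\xrightarrow{d}\mathcal N\big(0,\ (J'J)^{-1}J'\Omega J(J'J)^{-1}\big).
\]
\end{thm}

\begin{proof}
\emph{Step 1: uniform convergence.} Let $\bar g_T$ be defined like $\hat g_T$, but with the untruncated residuals. The observation $y_{t+s-j}$ lies outside the sample for at most $|s|+|j|$ dates $t\in\{1,\dots,T\}$. Since $\psi$ is Lipschitz, there is a constant $c$ such that
\begin{equation}\label{eq:trunc}
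\E\sup_\Theta\|\hat g_T-\bar g_T\|\le\frac cT\sum_l\lambda_l\|u_l\|_1\sum_j(L_l+|j|)\sup_\Theta\|\pi_j\|=O(T^{-1}).
\end{equation}
Each $g_{lt}$ is continuous in $\theta$ and bounded by $c\lambda_l$. On the ball around $\theta_0$, its gradient is continuous and has a supremum with expectation at most $c\lambda_l\|u_l\|_1$. These bounds are summable in $l$. Applying the ergodic theorem for random continuous functions to each coordinate, we find that $\bar g_T\to\gamma$ uniformly on $\Theta$ and $\partial_\theta\bar g_T\to\partial_\theta\gamma$ uniformly on the ball, in probability. The first claim follows by compactness.

\emph{Step 2: the rank condition.} Suppose $Jv=0$, and put
\[
A(z)=\Sigma_0^{-1}(\partial_v\pi_{\theta_0})(z)\,k_{\theta_0}(z)\,\Sigma_0 .
\]
The derivative of $\Sigma_0^{-1}e(\theta)$ in the direction $v$ has coordinates $\sum_bA_{ab}\eps_b$. Write $\varphi(u)=\E\exp(\ii\sum_a u_a\eps_a)$ for finitely supported $u$. The derivative of the characteristic function of $\Sigma_0^{-1}e(\theta)$ is then
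\[
G(u)=\sum_{a,b}A_{ab}\,u_a\,\partial_b\varphi(u).
\]
The sum is finite, because sign symmetry gives $\partial_b\varphi(u)=0$ when $u_b=0$. By continuity and stationarity, $Jv=0$ says that $G$ is even in every coordinate of $u$.

For $a\ne b$, the function $u_a\partial_b\varphi$ is odd in $u_a$ and in $u_b$, and even in all other coordinates. For $a=b$, it is even in all coordinates. Taking the part of $G$ that is odd in both $u_a$ and $u_b$ gives
\[
A_{ab}\,u_a\partial_b\varphi(u)+A_{ba}\,u_b\partial_a\varphi(u)=0,\qquad a\neq b .
\]
Take $u$ supported on $\{a,b\}$. Since $\partial_b\varphi(u)=-u_b+o(\|u\|)$ near zero, we get $A_{ba}=-A_{ab}$. If $A_{ab}\ne0$, then $u_a\partial_b\varphi-u_b\partial_a\varphi$ vanishes identically. So $\varphi$ is invariant under rotations of the plane spanned by $\eps_a$ and $\eps_b$, and every unit vector in this plane is a root. This is possible only in a Gaussian or spherical group, since the other components are countable. In the absence of such groups, $A(z)$ is constant and diagonal, and Assumption~\ref{a:est} gives $v=0$.

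\emph{Step 3: the central limit theorem.} Write $g_{lt}=g_{lt}(\theta_0)$. This variable is odd in the shock with index $a_l$ shifted to date $t$, and it involves only dates within $L_l$ of $t$. Hence $\E g_{l0}g_{lt}=0$ for $|t|>L_l$, and
\begin{equation}\label{eq:tight}
\E\Big(T^{-1/2}\sum_{t=1}^Tg_{lt}\Big)^2\le c\lambda_l^2(1+L_l).
\end{equation}
Let $\mathcal F_t$ be generated by all the $|\eps_b|$ and by $\eps_s$, $s\le t$. Put $\Pi_t=\E(\cdot\mid\mathcal F_t)-\E(\cdot\mid\mathcal F_{t-1})$. Sign symmetry gives $\E(g_{lt}\mid\mathcal F_{t-1})=0$, so $g_{lt}=\sum_{j=0}^{L_l}\Pi_{t+j}g_{lt}$. Therefore $\sum_{t\le T}g_{lt}$ differs by a bounded amount from the partial sum of the bounded, stationary and ergodic martingale differences $\sum_{j=0}^{L_l}\Pi_tg_{l,t-j}$.

The central limit theorem for such sequences (Billingsley, 1961) gives joint asymptotic normality of any finite set of coordinates. The bounds \eqref{eq:tight} are summable in $l$. So $\sqrt T\bar g_T(\theta_0)$ converges in $\ell^2$ to a centred Gaussian element with covariance $\Omega$.

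\emph{Step 4: linearisation.} We argue as in Pakes and Pollard (1989). By Step 1, every sequence $\theta_T\to\theta_0$ in probability satisfies
\[
\bar g_T(\theta_T)=\bar g_T(\theta_0)+J(\theta_T-\theta_0)+o_p(\|\theta_T-\theta_0\|).
\]
By \eqref{eq:trunc}, $\hat\theta_T$ minimises $\|\bar g_T\|$ up to $O_p(T^{-1})$. Comparing it with $\theta_0$ and using injectivity of $J$ gives $\hat\theta_T-\theta_0=O_p(T^{-1/2})$. Next, compare it with
\[
\theta_T^*=\theta_0-(J'J)^{-1}J'\bar g_T(\theta_0),
\]
which minimises the linearised objective and lies in $\Theta$ with probability tending to one. Pythagoras' theorem gives $\|J(\hat\theta_T-\theta_T^*)\|^2=o_p(T^{-1})$. The result now follows from Step 3.
\end{proof}

\begin{rem}
The limit theory uses only the randomness of the signs. The volatility may have long memory, fourth moments may be infinite, and the shocks need not have densities. We make no claim about efficiency or about the cost of the global minimisation.
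\end{rem}

\section{Conclusion and Future Research}\label{sec:concl}

Independence of the shocks is not needed to identify a non-invertible structural moving average. Under sign symmetry, all observationally equivalent models can be listed, however the magnitudes of the shocks depend on each other. Only an independent Gaussian shock can hide the location of a non-zero zero. Every other ambiguity comes from an exact symmetry between shocks, and a direct comparison of kurtoses is enough to rule it out.

Three questions remain open here. Leverage effects, where past signs move volatility, generally violate both Assumption~\ref{a:sym} and Assumption~\ref{a:mi}. Under mean independence we have given sufficient conditions rather than the exact identified set. Finally, the semiparametric efficiency bound under unrestricted volatility, and an estimator that attains it, have yet to be found for this model.

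\end{document}
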